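# Newton polytopes of Lagrangian augmentations via Cassini's identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Capovilla-Searle and Casals proved that Newton polytopes distinguish all the augmentations in a $\vartheta$-orbit for the Legendrian links $\Lambda(\beta_{11})$ and $\Lambda_1$, in characteristic two. We give a short proof, checkable by hand, in which these polytopes are never computed. Cassini's identity makes the sequence of polytopes convex under Minkowski addition, and this forces their lattice point counts to increase.

## 1. Introduction

Let $\Lambda(\beta_{11})$ and $\Lambda_1$ be the Legendrian $(-1)$-closures in $(\mathbb R^3,\xi_{std})$ of the positive braids
$$(\sigma_2\sigma_1\sigma_3\sigma_2)^4\sigma_1\sigma_3\qquad\text{and}\qquad(\sigma_2\sigma_1\sigma_1\sigma_2)^3\sigma_1 .$$
In each link the first two strands form a two-stranded cable. Carrying the last $\sigma_1$ once around this cable gives a Legendrian loop $\vartheta$. The loop induces an automorphism $\mathcal A(\vartheta)$ of the Legendrian contact dg-algebra.

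An exact Lagrangian filling $L$ induces an augmentation $\varepsilon_L$. Its $\vartheta$-orbit is *entire* if the augmentations $\varepsilon_L\circ\mathcal A(\vartheta)^n$, $n\ge0$, are pairwise distinct up to dg-homotopy and automorphisms of the coefficient ring. The *Newton polytope* $N(f)$ of a Laurent polynomial $f$ is the convex hull of its exponents.

**Previous results.** Casals and Gao [CG] found the first Legendrian links with infinitely many fillings. Casals and Ng [CN] introduced the loops above and found entire orbits over $\mathbb Z[H_1(L)]$. Capovilla-Searle and Casals [CC, Theorem 1.1] did so over $\mathbb Z_2[H_1(L)]$ by counting lattice points in Newton polytopes. Theirs is the only proof of that theorem I know. Hughes [H] later gave a cluster-theoretic test for infinite order of $\vartheta$-loops that move $\sigma_1^k$ with $k\ge3$; here $k=1$.

We prove the theorem of [CC] in the following form.

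**Theorem.** *Let $\Lambda$ be $\Lambda(\beta_{11})$ or $\Lambda_1$, with $\vartheta$ traversed in either direction. There are an orientable exact Lagrangian filling $L$ and a degree $0$ Reeb chord $\rho$ such that the number of lattice points in the Newton polytope of*
$$(\varepsilon_L\circ\mathcal A(\vartheta)^n)(\rho)\in\mathbb Z_2[H_1(L;\mathbb Z)]$$
*is strictly increasing in $n\geq0$. Hence these polytopes are pairwise inequivalent under $\mathrm{GL}(b_1(L),\mathbb Z)$, even allowing translations, and the $\vartheta$-orbit of $\varepsilon_L$ is entire.*

**What is new.** The contribution is the proof. The argument in [CC] starts from the augmented value of the moving crossing, obtained by composing the maps of a whole pinching sequence or by computer. It then conjugates the monodromy matrix to a normal form, determines the Newton polygon of an entry of each power, changes variables for each link, and applies Pick's theorem.

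Here the lemma of Section 2 replaces all the algebra and lattice geometry. It needs only that two Reeb chords and one $2\times2$ determinant are sent to monomials, the last not a square. We choose fillings for which this can be read off from the first pinch. The augmented value of the moving crossing is never needed. We use the same foundations from [CN] as [CC] does, but no augmentation computed in either paper.

## 2. The growth lemma

Let $H$ be a free abelian group of finite rank.

**Lemma.** *Let $u_{-1},u_0,u_1,\ldots\in\mathbb Z_2[H]$, with $u_{-1}$ and $u_0$ monomials. Suppose that for every $n\geq0$*
$$u_{n+1}u_{n-1}=u_n^2+m_n,\tag{1}$$
*where $m_n$ is a monomial that is not a square. Then the number of lattice points of $N_n=N(u_n)$ is strictly increasing in $n\ge0$.*

*Proof.* In characteristic two every monomial of $u_n^2$ is a square, so nothing cancels on the right of (1). Thus every $u_n$ is nonzero, and $u_1$ has exactly two terms. Since $N(fg)=N(f)+N(g)$, we also get
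$$N_{n+1}+N_{n-1}\supseteq 2N_n .$$
The support functions $h_n(\xi)=\max_{N_n}\xi$ therefore satisfy $h_{n+1}-h_n\ge h_n-h_{n-1}$. Hence $h_{n+1}-h_n\ge h_1-h_0$, that is,
$$N_{n+1}+N_0\supseteq N_n+N_1 .$$
Now $N_0$ is a lattice point and $N_1$ contains two lattice points. So $N_{n+1}$ contains two distinct lattice translates of $N_n$, and has more lattice points than $N_n$. ∎

We will obtain (1) as Cassini's identity for a linear recurrence. It also has the form of the exchange relation of the Kronecker cluster algebra [SZ].

## 3. Standard facts

We recall the combinatorial model of [CN], which builds on [EHK] and [K], reduced modulo $2$. Number the strand heights from bottom to top, and label the braid crossings $a_1,a_2,\dots$ from left to right.

Place base points $t,t'$ at heights $1,3$ at the right end of the braid. To work without base points, as [CC] does, set $t=t'=1$ throughout. The proof is the same in both conventions.

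**(A) The dg-algebra** [CN, §5]. The $a_j$ have degree $0$, and all other chords have degree $1$. To a crossing $a_j$ of type $\sigma_i$ assign the identity matrix with the block $\left(\begin{smallmatrix}0&1\\1&a_j\end{smallmatrix}\right)$ in rows and columns $i,i+1$. The *path matrix* $P$ is the product of these matrices from left to right, followed by the diagonal matrix of base points. The entries of $I+P$ are the differentials of the degree $1$ chords. So every augmentation sends $P$ to $I$.

**(B) The loop** [CN, Proposition 5.3]. Let $b$ be the moving crossing, which travels together with $t$. Their path matrix is
$$M=\begin{pmatrix}0&1\\t&b\end{pmatrix}.$$
Passing them across another strand fixes $M$ and multiplies the vector of the two crossings with that strand by $M^{\pm1}$. Both our braids begin with such a pair of crossings, $\sigma_2\sigma_1$. For the row $w=(a_2,a_1)$ the formula reads
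$$\mathcal A(\vartheta)(M)=M,\qquad \mathcal A(\vartheta)(w)=wM^{\pm1},$$
where the sign is determined by the direction of the loop.

**(C) Fillings** [CN, §§2–4, in particular Proposition 4.5]. Suppose the braid is $\gamma\Delta$, with $\Delta$ a half twist. Any crossing $a_j$ of $\gamma$ can be *pinched*. This is an orientable exact saddle cobordism that deletes $a_j$ and leaves base points $s_j,s_j^{-1}$ on its two strands. The $(-1)$-closure of $\Delta^2$ is the standard unlink. So pinching $\gamma$ down to $\Delta$ and capping with discs gives an orientable exact filling $L$.

The augmentation $\varepsilon_L$ is the composite of the maps of these cobordisms. It takes values in $\mathbb Z_2[H]$, where $H$ is the abelian group generated by $t,t'$ and the $s_j$, with one relation for each unknot: the product of its base points is $1$.

For $t=t'=1$, the group $H$ is free of rank $b_1(L)$, and is the lattice identified with $H_1(L;\mathbb Z)$ in [CC]. With $t,t'$ retained and $L$ connected, $H\cong H_1(L;\mathbb Z)\oplus\mathbb Z$. The extra summand only translates the Newton polytope of each chord.

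**(D) The pinch map** [CN, §4.2, Proposition 4.8]. Pinching $a_j$ sends $a_j\mapsto s_j$. For another chord $a_k$, consider the immersed discs with convex corners that have exactly two positive corners, at $a_j$ and $a_k$. We need two cases of the general formula.

- If there is no such disc, then $a_k\mapsto a_k$. Call such a chord *unaffected*.
- If all negative corners of these discs are at unaffected chords, then
$$a_k\mapsto a_k+s_j^{-1}\sum_{\text{discs}}(\text{product of the negative corners and base points}).$$

For $a_j,a_k$ in $\gamma$ with $j<k$, these discs are easy to list. By degree, all their corners are at braid crossings. The positive quadrants there are the left and right ones. So each disc is a *strip* between a lower and an upper path that run along the closed braid.

Read a strip from left to right. At a crossing $\sigma_i$, it ends if it arrives at heights $(i,i+1)$. Otherwise each path follows its strand, except that the lower path may turn to stay at height $i+1$, and the upper path may turn to stay at height $i$. Each turn is a negative corner.

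No strip passes through $\Delta$. To see this, label the strands of $\Delta$ by their initial heights. Any two cross only once, so turns decrease the label of the lower path and increase that of the upper path. As $\Delta$ reverses the order of the labels, the lower path would finish above the upper one.

Thus no strip goes around the closure, and *only strips running directly from $a_j$ rightwards to $a_k$ count.*

## 4. Proof of the theorem

### Step 1. The fillings

Write each braid as $\gamma\Delta$, and pinch in the order shown.

| link | $\gamma$ | $\Delta$ | pinches |
|---|---|---|---|
| $\Lambda(\beta_{11})$ | $(\sigma_2\sigma_1\sigma_3\sigma_2)^3$ | $\sigma_2\sigma_1\sigma_3\sigma_2\sigma_1\sigma_3$ | $a_1,a_2,a_3,a_4,a_9,a_{12}$ |
| $\Lambda_1$ | $(\sigma_2\sigma_1\sigma_1\sigma_2)^2\sigma_2\sigma_1$ | $\sigma_1\sigma_2\sigma_1$ | $a_1,a_2,a_6,a_8,a_3,a_4,a_5$ |

The surviving letters of $\gamma$ spell $\Delta$, so (C) gives an orientable exact filling $L$. It is connected, since the first three pinches join all the unknots.

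Write $\varepsilon=\varepsilon_L$, and let $c=\det(w;wM)$ be the determinant with rows $w$ and $wM$. We will show that $\varepsilon(a_1)$, $\varepsilon(a_2)$ and $\varepsilon(c)$ are monomials.

### Step 2. A formula for $c$

All identities in this step hold after applying any augmentation. The words $\sigma_2\sigma_1\sigma_3\sigma_2$, $\sigma_2\sigma_1$ and $\sigma_1\sigma_2$ have path matrices of the block form $\left(\begin{smallmatrix}0&I\\I&*\end{smallmatrix}\right)$. Grouping these in pairs, (A) becomes
$$F_1\cdots F_r\,D=I,\qquad D=\operatorname{diag}(M,M'),$$
where
$$F_i=\begin{pmatrix}0&I\\I&X_i\end{pmatrix}\begin{pmatrix}0&I\\I&Y_i\end{pmatrix}=\begin{pmatrix}I&Y_i\\X_i&I+X_iY_i\end{pmatrix},\qquad F_i^{-1}=\begin{pmatrix}I+Y_iX_i&Y_i\\X_i&I\end{pmatrix}.$$

*For $\Lambda(\beta_{11})$* we have $r=2$, $X_1=\left(\begin{smallmatrix}a_2&a_1\\a_4&a_3\end{smallmatrix}\right)$ and $M'=\left(\begin{smallmatrix}0&1\\t'&a_{18}\end{smallmatrix}\right)$. Diagonal blocks of $F_2D=F_1^{-1}$ and $DF_1=F_2^{-1}$ give
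$$M=I+Y_1X_1,\qquad M'(I+X_1Y_1)=I.$$
Hence $M'X_1M=X_1$. The first row of this equation is $(a_4,a_3)M=w$. Therefore
$$c=\det M\cdot\det X_1=t\,(a_1a_4+a_2a_3).\tag{2}$$

*For $\Lambda_1$* we have $r=3$, $X_1=w$, $X_2=(a_6,a_5)$ and $Y_2=(a_7,a_8)^T$. The top left block of $F_3D=F_2^{-1}F_1^{-1}$ gives
$$M=(I+Y_2X_2)(I+Y_1w)+Y_2w .$$
So $wM$ equals $(wY_2)X_2$ plus a scalar multiple of $w$. Therefore
$$c=\det(w;X_2)\cdot wY_2=(a_1a_6+a_2a_5)(a_1a_8+a_2a_7).\tag{3}$$

### Step 3. The first pinch

Strips leave $a_1$ at heights $(2,3)$.

*For $\Lambda(\beta_{11})$*, no strip ends at $a_2$ or $a_3$. Exactly one ends at $a_4$, turning at both $a_2$ and $a_3$. By (D), the first pinch sends $a_4\mapsto a_4+s_1^{-1}a_2a_3$, so
$$a_1a_4+a_2a_3\mapsto s_1a_4 .$$
Strips leaving $a_2$ and $a_3$ reach $a_4$ at heights $(1,2)$ and $(3,4)$, and do not end there. So $a_4$ is then unaffected until it is pinched.

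*For $\Lambda_1$*, the table gives the total weight of the strips from $a_1$ just after each crossing.

| heights | $a_2\ (\sigma_1)$ | $a_3\ (\sigma_1)$ | $a_4\ (\sigma_2)$ | $a_5\ (\sigma_2)$ | $a_6\ (\sigma_1)$ | $a_7\ (\sigma_1)$ |
|---|---|---|---|---|---|---|
| $(1,2)$ | – | – | $a_2$ | $a_2a_5$ | – | – |
| $(1,3)$ | $1$ | $a_2$ | – | $a_2$ | – | $a_2$ |
| $(2,3)$ | $a_2$ | $1+a_2a_3$ | – | – | $a_2$ | $a_2a_7$ |

Thus $a_2,a_5,a_7$ are unaffected, while $a_6\mapsto a_6+s_1^{-1}a_2a_5$ and $a_8\mapsto a_8+s_1^{-1}a_2a_7$. So
$$a_1a_6+a_2a_5\mapsto s_1a_6,\qquad a_1a_8+a_2a_7\mapsto s_1a_8 .$$
Strips leaving $a_2$ and $a_6$ end immediately, at $a_3$ and $a_7$. So $a_6$ and $a_8$ are then unaffected until they are pinched.

For both links we have $\varepsilon(w)=(s_2,s_1)$, and (2) and (3) give
$$\varepsilon(c)=t\,s_1s_4\ \text{ for }\Lambda(\beta_{11}),\qquad \varepsilon(c)=s_1^2s_6s_8\ \text{ for }\Lambda_1 .$$

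### Step 4. No $t^k\varepsilon(c)$ is a square

For $\Lambda(\beta_{11})$, the pinches $a_4,a_{12}$ join the same two unknots. Indeed, both are of type $\sigma_2$, and the surviving half twist between them exchanges heights $2$ and $3$. For $\Lambda_1$, the pinches $a_3,a_6$ join the same two unknots, since both are of type $\sigma_1$ and no crossing survives between them.

Send these two generators ($s_4,s_{12}$, respectively $s_3,s_6$) to $1\in\mathbb Z/2$, and all other generators to $0$. Each relation in (C) contains both of them or neither, so this defines a homomorphism $H\to\mathbb Z/2$. It sends $t^k\varepsilon(c)$ to $1$ for every $k\in\mathbb Z$, so none of these monomials is a square.

### Step 5. Cassini's identity

Since $(x,y)M=(ty,\,x+by)$, we can define $u_n\in\mathbb Z_2[H]$ for $n\in\mathbb Z$ by
$$\varepsilon(wM^n)=(t\,u_{n-1},\,u_n).$$
Both $u_{-1}=t^{-1}s_2$ and $u_0=s_1$ are monomials. Applying $\varepsilon$ to $\det(wM^n;wM^{n+1})=t^nc$ gives
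$$u_{n+1}u_{n-1}=u_n^2+t^{n-1}\varepsilon(c).$$
By Step 4, the Lemma applies both to $(u_n)$ and to the reversed sequence $(u_{-n-1})$. Now use (B).

- If $\mathcal A(\vartheta)(w)=wM$, take $\rho=a_1$. Then $\varepsilon(\mathcal A(\vartheta)^n\rho)=u_n$.
- If $\mathcal A(\vartheta)(w)=wM^{-1}$, take $\rho=a_2$. Then $\varepsilon(\mathcal A(\vartheta)^n\rho)=t\,u_{-n-1}$.

In either case the lattice point count is strictly increasing in $n\ge0$. Lattice automorphisms and lattice translations preserve this count, so the polytopes are pairwise inequivalent.

Finally, there are no chords of negative degree, so dg-homotopic augmentations agree on $\rho$. The units of $\mathbb Z_2[H]$ are the monomials, so every automorphism of this ring comes from an automorphism of $H$. Hence the orbit is entire. ∎

**Remark.** The Lemma also applies directly to the fillings chosen in [CC, §3.3]. In the notation used there, the values listed give $(u_{-1},u_0,m_n)=(s_{11},\,s_9,\,s_9s_{12})$ for $\Lambda(\beta_{11})$, and $(s_9s_{13},\,s_9,\,s_9s_{10}s_{13})$ for $\Lambda_1$.
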